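\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\Large\bf A $q$-Deformed Morse Oscillator for All Dunham Constants,\\[1mm] with Exact Dipole Intensities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We add one lowering term to the quantum group Hamiltonian of Angelova, Dobrev and Frank for vibrating diatomic molecules. It then becomes a self-adjoint difference operator in the bond coordinate. The restriction $y_e<2x_e^2/3$ on the Dunham constants disappears, so the 30 electronic states excluded from their model are covered. We obtain the dipole matrix element between any two bound levels as a finite product, valid for both signs of $y_e$, which reduces to the Morse formula at $q=1$. The oscillator strengths telescope, and this gives the total bound--free absorption. We also include rotation exactly and find the strengths of the rotation--vibration lines from the lowest vibrational level.
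\end{abstract}

PACS: 33.20.Tp, 33.70.Ca, 02.20.Uw, 03.65.Fd

\section{Introduction}

The Morse oscillator \cite{Morse} is useful in spectroscopy because its levels, wave functions and dipole matrix elements \cite{HS,Gallas} are all known in closed form. Its levels, however, stop at the quadratic term of Dunham's expansion \cite{Dunham}. Quantum algebras supply higher terms \cite{BRF,BD}. In particular, Angelova, Dobrev and Frank \cite{ADF} showed that the $U_q(su(2))$ Hamiltonian $\alpha(J_+J_-+J_-J_+)$ reproduces the quadratic and cubic constants $x_e,y_e$ when $y_e<2x_e^2/3$. This condition fails for 30 of the 161 electronic states that they took from \cite{Herz}. Their Hamiltonian is diagonal in an abstract basis and contains no bond coordinate. They left open the excluded states, the definition of a dipole operator and the calculation of its intensities, and the inclusion of rotation.

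Coordinate realisations of $q$-deformed spectra have been approached in two ways. Local potentials with such spectra are known in the WKB approximation \cite{BDK}. Exact solutions are known for difference operators. For real $q$ these belong to the little $q$-Jacobi scheme \cite{KLS,KS} and to the discrete quantum mechanics of Odake and Sasaki \cite{OSreal}; a lattice Morse system was diagonalised in \cite{DE}. For $|q|=1$, Odake and Sasaki \cite{OS} constructed Morse-type operators with quantum dilogarithm weights. The operators used below are members or limits of these families. We claim no novelty for their polynomials and weights, or for the factorisation method \cite{IH,Gen,Deift} by which we determine their levels. In these systems the matrix of the sinusoidal coordinate $e^x$ is known, but it is tridiagonal and produces no overtones. To our knowledge, the matrix of the coordinate $x$ itself has not been found.

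In this paper we settle the three questions left open in \cite{ADF}. We construct one Hamiltonian that matches $x_e$ and $y_e$ with no bound on $y_e/x_e^2$. Our main result is the product formula (\ref{main}) for all bound--bound transition elements of $x$. It extends the Morse formula of \cite{HS,Gallas} to arbitrary cubic anharmonicity. We also obtain the sum rule (\ref{tele}), the exact rotating levels (\ref{rotlev}) and the line strengths (\ref{rotint}).

The next section puts the $q$-deformed Dunham expansion in a form that covers all cases at once.

\section{Molecular Anharmonic Vibrations}

We measure energies in units of $\hbar\omega$ and write Dunham's expansion as
\begin{equation}\label{dun}
\sum_{l,m}y_{lm}\,(n+\tfrac12)^lK^m,\qquad K=J(J+1),
\end{equation}
with $y_{10}=1$, $y_{20}=-x_e$ and $y_{30}=y_e$. Let $y_e\neq0$, and put
\[
h=\sqrt{6|y_e|},\qquad \tau=\begin{cases}h,&y_e>0,\\ ih,&y_e<0,\end{cases}\qquad q=e^{\tau/2}.
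\]
The parameter $p$ of \cite{ADF} is $2/h$. Both signs of $y_e$ are described by the real functions
\[
\sigma(s)=\frac2\tau\sinh\frac{\tau s}2,\qquad \chi(s)=\cosh\frac{\tau s}2,
\]
and the usual $q$-number is $[s]_q=\sigma(s)/\sigma(1)$.

We shall use two consequences of the addition formulae. Let $u,v$ be any linear combinations of $\sigma$ and $\chi$. Then
\begin{equation}\label{I1}
\sigma(s)u(s)-\sigma(t)u(t)=\sigma(s-t)\,u(s+t).
\end{equation}
Moreover, the Wronskian $z(t)=u(s+t)v'(s)-u'(s+t)v(s)$ does not depend on $s$, and
\begin{equation}\label{I2}
u(s+t)v(s+r)-u(s+t+r)v(s)=\sigma(r)\,z(t).
\end{equation}

Our level function is
\begin{equation}\label{G}
G(\xi)=\sigma(\xi)\bigl(\chi(\xi)-x_e\sigma(\xi)\bigr)=\xi-x_e\xi^2+y_e\xi^3-\tfrac12x_ey_e\xi^4+\cdots
\end{equation}
Where the model of \cite{ADF} applies, $G(n+\frac12)$ gives its levels, up to scale and an additive constant. But (\ref{G}) makes sense for all $x_e,y_e$. From now on
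\[
u(s)=\chi(s+1)-x_e\sigma(s+1).
\]
By (\ref{I1}), the excitation energy and its derivative are
\begin{equation}\label{E}
E(s)=G(s+\tfrac12)-G(\tfrac12)=\sigma(s)u(s),\qquad E'(s)=u(2s).
\end{equation}

We make one assumption on the data: $G'>0$ on $[0,\frac12]$. It says that the lowest level lies on the rising part of the curve. Let $2j$ be the first positive zero of $u$, with $j=\infty$ if there is none. Then $E$ increases on $[0,j)$. For finite $j$ we denote by $N$ the largest integer smaller than $j$.

\section{The Model and Its Solution}

\subsection{Hamiltonian}

We introduce a real parameter $\kappa$ and the functions
\begin{equation}\label{v}
v(s)=\chi(s)+\kappa\sigma(s),\qquad c(s)=\sigma(s)v(s),\qquad z(s)=\kappa u(s)-u'(s).
\end{equation}
Here $z$ is the Wronskian that appears in (\ref{I2}). We require
\begin{equation}\label{cond}
\kappa+x_e>0,\qquad y_e\le\tfrac23\max(x_e^2,\kappa^2).
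\end{equation}
Whatever $x_e$ and $y_e$ are, these conditions hold for all large $\kappa$. The vibrational levels will not depend on $\kappa$.

Let $-\gamma$ be the negative zero of $v$ nearest to the origin, with $\gamma=\infty$ if there is none. The difference $v(s)-u(s-1)=(\kappa+x_e)\sigma(s)$ has the sign of $s$ on $(-\gamma,2j+1)$. For $y_e<0$ this uses $\gamma,\,2j+1<2\pi/h$, which holds because the zeros of $u$ and of $v$ are $2\pi/h$ apart. Therefore
\begin{equation}\label{pos}
u>0\ \text{ on }(-\gamma-1,\,2j),\qquad v>0\ \text{ on }(-\gamma,\,2j+1).
\end{equation}

Let $x$ be a dimensionless bond coordinate and $\eta=e^x$. We define
\begin{equation}\label{L}
Lf(x)=B(x)\bigl(f(x)-f(x+\tau)\bigr)+D(x)\bigl(f(x)-f(x-\tau)\bigr),
\end{equation}
where
\begin{equation}\label{BD}
\begin{aligned}
\tau^2B(x)&=(\kappa+\tfrac\tau2)\,e^{-x}+(x_e-\tfrac\tau2)\,e^{\tau/2},\\
\tau^2D(x)&=(\kappa-\tfrac\tau2)\,e^{-x}+(x_e+\tfrac\tau2)\,e^{-\tau/2}.
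\end{aligned}
\end{equation}
Substitution gives
\begin{equation}\label{act}
L\,\eta^s=E(s)\,\eta^s-c(s)\,\eta^{s-1}.
\end{equation}

To see the quantum group, define a complex spin $\hat\jmath$ by $q^{4\hat\jmath+2}=(2x_e+\tau)/(2x_e-\tau)$, so that $u(s)=u(0)[2\hat\jmath-s]_q/[2\hat\jmath]_q$. Put $\hat n=d/dx$ and
\[
J_+\eta^s=[2\hat\jmath-s]_q\,\eta^{s+1},\qquad J_-\eta^s=[s]_q\,\eta^{s-1},\qquad J_0=\hat n-\hat\jmath .
\]
This is the realisation used in \cite{ADF}, with $|n\rangle=\eta^n$. On $\eta^s$ the operator $J_+J_-+J_-J_+$ equals $[2]_q[s]_q[2\hat\jmath-s]_q+[2\hat\jmath]_q$. Hence
\begin{equation}\label{alg}
L=\alpha\bigl(J_+J_-+J_-J_+-[2\hat\jmath]_q\bigr)-\sigma(1)\,J_-\,v(\hat n),\qquad \alpha=\frac{\sigma(1)u(0)}{[2]_q[2\hat\jmath]_q}.
\end{equation}
The first term is the Hamiltonian of \cite{ADF}, and the second is our addition.

For finite $j$ we take $\hat\jmath=j$. The cases $x_e=\pm\tau/2$ are the limits $\hat\jmath\to\pm\infty$. For $y_e>2x_e^2/3$ we have $\operatorname{Im}\hat\jmath=\pi/2h$. Complex spin was ruled out in \cite{ADF}, but this particular imaginary part turns $\tanh$ into $\coth$ in the matching condition $1/x_e=p\tanh((2\hat\jmath+1)/p)$, and it leaves $L$ real.

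The added term is what produces a bond coordinate. For $x_e>0$ and $\tau,\kappa\to0$ we get $L=-x_e\partial_x^2+(1-x_e-e^{-x})\partial_x$. With $w=\exp(-2jx-e^{-x}/x_e)$, this gives the Morse Hamiltonian
\[
w^{1/2}Lw^{-1/2}+G(\tfrac12)=-x_e\partial_x^2+\frac{(1-e^{-x})^2}{4x_e}.
\]

For $\tau\ne0$ we also need a weight $w$ that makes $L$ symmetric, together with weights for a chain of partner operators. Let $L_k$ be the operator (\ref{act}) with $u(s),v(s)$ replaced by $u(s+2k),v(s+k)$. Its coefficients are
\[
B_k(x)=e^{k\tau}B(x+k\tau/2),\qquad D_k(x)=e^{-k\tau}D(x-k\tau/2).
\]
Starting from $w_0=w$, we want positive weights with
\begin{equation}\label{rec}
w_{k+1}(x)=\tau^2e^{2x}(B_kw_k)(x-\tfrac\tau2)=\tau^2e^{2x}(D_kw_k)(x+\tfrac\tau2).
\end{equation}
The second equality is the Pearson equation for $w_k$. It suffices to impose it for $k=0$. Indeed, both $(B_{k+1}w_{k+1})(x-\frac\tau2)$ and $(D_{k+1}w_{k+1})(x+\frac\tau2)$ equal $\tau^2e^{2x}(B_kD_kw_k)(x)$.

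We shall find that, up to factors bounded above and below,
\begin{equation}\label{W}
w_k(x)\asymp e^{-2(j-k)x}\quad(x\to+\infty),\qquad w_k(x)\asymp e^{(\gamma+k+1)x}\quad(x\to-\infty).
\end{equation}
An infinite exponent means decay faster than any exponential. We always normalise $w$ to total mass one.

\subsection{Positive $y_e$: a lattice}

Here $\tau=h$, and (\ref{cond}) gives $\max(x_e,\kappa)\ge h/2$. The coordinate runs over a lattice $X$, chosen as follows.

\medskip
$\bullet$ If $x_e,\kappa\ge h/2$, then $B,D>0$ everywhere, and $X=h\mathbb Z$.

$\bullet$ If $x_e<h/2$, then $B$ has one zero $x_0$, and $X=\{x_0,x_0-h,\dots\}$.

$\bullet$ If $\kappa<h/2$, then $D$ has one zero $x_0$, and $X=\{x_0,x_0+h,\dots\}$.
\medskip

In the last two cases $(\kappa-\frac h2)(x_e-\frac h2)\le0$, so
\[
(\kappa+\tfrac h2)(x_e+\tfrac h2)e^{-h/2}-(\kappa-\tfrac h2)(x_e-\tfrac h2)e^{h/2}\ \ge\ h(\kappa+x_e)e^{-h/2}>0 .
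\]
The left side equals $(\kappa+\frac h2)h^2D(x_0)$ in the second case and $(\frac h2-\kappa)h^2B(x_0)$ in the third. In the second case $D$ is nondecreasing in $e^{-x}$. In the third, $B$ is affine in $e^{-x}$ and $B(+\infty)\ge0$. Thus $B$ and $D$ are positive on $X$, apart from the single zero at $x_0$, which prevents $L$ from leaving $X$.

The Pearson equation $w(x+h)/w(x)=B(x)/D(x+h)$ now defines a positive weight. At an infinite end of $X$ this ratio, or its inverse, converges exponentially fast:
\[
\frac{w(x+h)}{w(x)}\to e^h\,\frac{2x_e-h}{2x_e+h}=e^{-2jh}\quad(x\to+\infty),
\]
\[
\frac{w(x)}{w(x+h)}\to e^{-h}\,\frac{2\kappa-h}{2\kappa+h}=e^{-(\gamma+1)h}\quad(x\to-\infty).
\]
Let $X_0=X$, and let $X_{k+1}$ be the set of midpoints of neighbouring points of $X_k$. Then (\ref{rec}) defines positive weights on all the $X_k$, and (\ref{W}) holds at their infinite ends. We put $\cH_k=\ell^2(X_k,w_k)$.

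\subsection{Negative $y_e$: the real line}

Here $\tau=ih$, and $x$ runs over $\mathbb R$. We have $x_e=\frac h2\cot\frac{h(2j+1)}2$ and $\kappa=\frac h2\cot\frac{h\gamma}2$. So (\ref{cond}) is equivalent to
\begin{equation}\label{theta}
\theta:=\tfrac h2(2j+1+\gamma)<\pi .
\end{equation}
Put $b=|x_e+ih/2|$, $e^{x_0}=|\kappa+ih/2|/b$ and $\theta_k=\theta-kh/2$. Then
\begin{equation}\label{Bk}
\tau^2B_k(x-\tfrac\tau2)=b\,e^{-ih(j-k)}\bigl(1+e^{i\theta_k+x_0-x}\bigr),
\end{equation}
and for real $x$ the function $\tau^2D_k(x+\frac\tau2)$ is its complex conjugate.

The function $a(t)=\arg(1+e^{i\theta+x_0-t})$ extends analytically to $|\operatorname{Im}t|<\pi-\theta$. It tends exponentially fast to $0$ at $+\infty$ and to $\theta$ at $-\infty$. We define
\begin{equation}\label{wline}
w(x)=\text{const}\cdot e^{-2jx+\Phi(x)},\qquad \Phi(x)=-\frac2h\int_{\mathbb R}\frac{a(t)\,dt}{1+e^{2\pi(x-t)/h}} .
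\end{equation}
This is a ratio of quantum dilogarithms, as in \cite{OS}.

Moving the contour continues $\Phi$ to $|\operatorname{Im}x|<h/2+\pi-\theta$. The contours for $\Phi(x+ih/2)$ and $\Phi(x-ih/2)$ pass on opposite sides of the pole $t=x$. The residue gives
\[
\Phi(x+ih/2)-\Phi(x-ih/2)=2i\,a(x),
\]
which by (\ref{Bk}) is the Pearson equation. Uniformly in closed substrips, $\Phi\to0$ at $+\infty$ and $\Phi=2\theta x/h+O(1)$ at $-\infty$. This gives (\ref{W}) for $k=0$.

Suppose that $w_k$ is positive on $\mathbb R$, is analytic and free of zeros in a strip slightly wider than $|\operatorname{Im}x|\le h/2$, and obeys (\ref{W}) in modulus there. Suppose also that $e^{2(j-k)x}w_k$ has a positive limit at $+\infty$ in that strip. If $\theta_k>0$, then $w_{k+1}$ has the same properties. The two expressions in (\ref{rec}) continue it to the upper and lower halves of such a strip, where (\ref{Bk}) and its conjugate have no zeros. On $\mathbb R$ the two expressions are complex conjugates, so $w_{k+1}$ is real. It is positive for large $x$, and hence everywhere on $\mathbb R$.

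Since $\theta_k>0$ for $k\le N+1$, we obtain $w_0,\dots,w_{N+2}$. We put $\cH_k=L^2(\mathbb R,w_k\,dx)$.

\subsection{Levels and wave functions}\label{levels}

The two cases can now be treated together. On the lattice, let $\cC$ consist of the finitely supported functions. On the line, let it consist of the entire functions that decay faster than any exponential in each horizontal strip. We write $\ip{\cdot}{\cdot}_k$ for the scalar product of $\cH_k$ and omit the index $0$. The operators
\begin{align*}
\delta f(x)&=\tau^{-1}e^{-x}\bigl(f(x+\tfrac\tau2)-f(x-\tfrac\tau2)\bigr),\\
\delta_k^+g(x)&=\tau e^{x}\bigl(e^{-\tau/2}D_k(x)\,g(x-\tfrac\tau2)-e^{\tau/2}B_k(x)\,g(x+\tfrac\tau2)\bigr)
\end{align*}
preserve $\cC$. They satisfy $\delta\eta^s=\sigma(s)\eta^{s-1}$ and $\delta_k^+\eta^{s-1}=u(s+2k)\eta^s-v(s+k)\eta^{s-1}$. A difference operator is determined by its action on the $\eta^s$, so (\ref{I1}) gives
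\begin{equation}\label{shape}
L_k=\delta_k^+\delta,\qquad \delta\delta_k^+=L_{k+1}+E(k+1)-E(k).
\end{equation}
By (\ref{rec}),
\begin{equation}\label{div}
w_k\,\delta_k^+g=-\tau^{-1}\bigl(\varphi(x+\tfrac\tau2)-\varphi(x-\tfrac\tau2)\bigr),\qquad \varphi=e^{-x}w_{k+1}g .
\end{equation}
Summation by parts, or a shift of the contour by $\pm ih/2$, shows that $\delta$ and $\delta^+_k$ are formally adjoint on $\cC$. In particular,
\begin{equation}\label{green}
\ip{\delta f}{\delta g}_{k+1}=\ip{f}{L_kg}_k .
\end{equation}
This remains true if one of $f,g$ is replaced by a function $x^a\eta^s$, with $a$ a nonnegative integer. By (\ref{W}), it is also true for $f=x^a\eta^s$ and $g=x^{a'}\eta^{t}$ when $-\gamma-k<s+t<2(j-k)$.

Let $A_k$ and $A_k^+$ be the closures of $\delta$ and $\delta_k^+$, and put
\[
H_k=A_k^*A_k+E(k),\qquad H=H_0 .
\]
Thus $H_k$ is the Friedrichs extension of $L_k+E(k)$, and $H_k\ge E(k)$. The Hamiltonian of our model is $\hbar\omega\,(H+G(\frac12))$.

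We need a sharper lower bound at the end of the chain. For real $\rho$, formula (\ref{I1}) gives
\begin{equation}\label{conj}
\eta^{-\rho}L_k\,\eta^{\rho}=L_k^{(\rho)}+E(k+\rho)-E(k)-\sigma(\rho)v(k+\rho)\,\eta^{-1}.
\end{equation}
Here $L_k^{(\rho)}$ is $L_k$ with the arguments of $u$ and $v$ shifted by a further $2\rho$. Its coefficients are $e^{\rho\tau}B_k$ and $e^{-\rho\tau}D_k$, and the weights $\eta^{2\rho}w_k$, $\eta^{2\rho}w_{k+1}$ satisfy (\ref{rec}) for them. Hence, for $f\in\cC$,
\begin{equation}\label{gs}
\ip f{H_kf}_k=\|\eta^\rho\delta(\eta^{-\rho}f)\|_{k+1}^2+E(k+\rho)\|f\|_k^2-\sigma(\rho)v(k+\rho)\ip f{\eta^{-1}f}_k .
\end{equation}
For finite $j$, take $k=N+1$ and $\rho=j-k\in(-1,0]$. The last term is nonnegative by (\ref{pos}), so
\begin{equation}\label{low}
H_{N+1}\ge E(j).
\end{equation}

Now fix $k<j$. We show that $A_k^*=A_k^+$, using four facts.

(a) \emph{The range of $A_k^+$ is closed.} By (\ref{shape}), $\|\delta_k^+g\|_k^2=\ip g{(H_{k+1}-E(k))g}_{k+1}$. Also $H_{k+1}\ge E(\min(k+1,j))>E(k)$.

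(b) \emph{Its orthogonal complement consists of the constants.} Constants are orthogonal to it by (\ref{div}). Conversely, let $f\perp\delta_k^+\cC$. On the lattice, $f$ takes equal values at neighbouring points. On the line,
\[
\int\bar f(x)\bigl(\varphi(x+ih/2)-\varphi(x-ih/2)\bigr)\,dx=0
\]
for the functions $\varphi$ in (\ref{div}). This extends to every Gaussian $\varphi$. Indeed, the corresponding $g$ is analytic and rapidly decreasing in a strip wider than $|\operatorname{Im}x|\le h/2$. It is therefore approximated in $|\operatorname{Im}x|\le h/2$, with any exponential weight, by its convolutions with narrow Gaussians, and these lie in $\cC$.

So the convolution of $f$ with any Gaussian is entire and has period $ih$. By the Schwarz inequality it is $O(w_k(\operatorname{Re}x)^{-1/2})$. By (\ref{W}) and (\ref{theta}), this grows more slowly than $e^{2\pi|\operatorname{Re}x|/h}$. Its Laurent series in $e^{2\pi x/h}$ thus reduces to a constant, and so $f$ is constant.

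(c) \emph{The kernel of $A_k^*$ is zero.} Let $A_k^*g=0$. The function $\varphi=e^{-x}w_{k+1}g$ is summable or integrable, because $e^{-2x}w_{k+1}$ is. On the lattice $\varphi$ is constant on an infinite set. On the line its Fourier transform $\hat\varphi(t)$ satisfies $\sinh(ht/2)\hat\varphi(t)=0$. In both cases $\varphi=0$.

(d) \emph{For $0\le s<j-k$, the functions $x^a\eta^s$ lie in the domain of $A_k$, and $A_k$ acts on them as $\delta$.} Cut them off sharply on the lattice, or by $e^{-\varepsilon x^2}$ on the line. Then (\ref{W}) allows dominated convergence. In particular, $A_k1=0$.

Let $g$ be in the domain of $A_k^*$. By (d), $A_k^*g\perp1$. By (a) and (b), $A_k^*g=A_k^+g_0$ for some $g_0$. Since $A_k^+\subset A_k^*$, (c) gives $g=g_0$. So $A_k^*=A_k^+$, and (\ref{shape}) becomes the operator identity $A_kA_k^*=H_{k+1}-E(k)$.

The kernel of $A_k$ consists of the constants, and its range is dense. The polar decomposition of $A_k$ therefore gives a unitary equivalence
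\[
H_k\ \cong\ E(k)\oplus H_{k+1},
\]
with a one-dimensional first summand. We iterate this, using (\ref{low}) if $j$ is finite and $H_k\ge E(k)$ otherwise. The conclusion is as follows.

\medskip\noindent
\emph{Under (\ref{cond}), the spectrum of $H$ below $E(j)$ consists exactly of the simple eigenvalues $E(n)$, $0\le n<j$. By (\ref{G}), the levels have the prescribed Dunham constants $x_e$ and $y_e$.}
\medskip

For $j=\infty$ we read $E(j)$ as a limit. It is infinite when $y_e>0$ and $x_e<h/2$, and then these eigenvalues form the whole spectrum.

For finite $j$, the energy $E(j)$ is the dissociation threshold. To see this, use (\ref{gs}) with $k=0$, $\rho=j$ and $f=\eta^j\exp(-(x-R^2)^2/R^2)$, truncated far out in the lattice case. As $R\to\infty$ we have $\|f\|^2\asymp R$ and $\ip f{(H-E(j))f}=O(1)$, while $f/\|f\|$ tends weakly to zero. So the essential spectrum starts at $E(j)$.

Solving the two-term recurrence (\ref{act}) gives the polynomials
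\begin{equation}\label{P}
P_n=\sum_{m=0}^n(-\eta)^m\prod_{l=1}^m\frac{\sigma(n+1-l)\,u(n+l-1)}{\sigma(l)\,v(l)},\qquad 0\le n<j .
\end{equation}
They satisfy $LP_n=E(n)P_n$. By (d) and (\ref{green}) they are eigenfunctions of $H$. The normalised wave functions in the flat measure are
\[
\psi_n=\sqrt{w/\nu_n}\;P_n,\qquad \nu_n=\ip{P_n}{P_n}.
\]

\section{Dipole Intensities}

The dipole operator can now be defined as multiplication by a function of $x$.

\subsection{Exponential dipole functions}

Let $M(s)=\ip1{\eta^s}$. Since $\ip1{L\eta^s}=0$, we have
\begin{equation}\label{M}
u(s)M(s)=v(s)M(s-1),\qquad -\gamma<s<2j .
\end{equation}
We compute $g_n(s)=\ip{P_n}{\eta^s}/M(s)$ for $-\gamma-1<s<2j-n$. A superscript $(1)$ will mark the corresponding objects for $L_1$.

Let $n\ge1$. By (\ref{shape}), $\delta P_n$ is a polynomial eigenfunction of $L_1$. Comparing constant terms gives $\delta P_n=-E(n)P^{(1)}_{n-1}/v(1)$. Then (\ref{green}) gives
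\[
\ip{P_n}{\eta^s}=-\frac{\sigma(s)}{v(1)}\,\ip{P^{(1)}_{n-1}}{\eta^{s-1}}_1 .
\]
Next we apply (\ref{green}) to $\eta$ and $\eta^s$, and use (\ref{M}) and (\ref{I2}):
\begin{equation}\label{M1}
\ip1{\eta^{s-1}}_1=\frac{u(1)M(s+1)-v(1)M(s)}{\sigma(s)}=\frac{z(0)\,M(s)}{u(s+1)} .
\end{equation}
The case $s=0$ follows by continuity. Hence
\[
g_n(s)=\frac{\sigma(-s)\,z(0)}{u(s+1)\,v(1)}\;g^{(1)}_{n-1}(s-1).
\]
Passing from $L$ to $L_1$ shifts the arguments of $u$, $v$ and $z$ by $2$, $1$ and $1$. By induction,
\begin{equation}\label{gn}
\ip{P_n}{\eta^s}=M(s)\prod_{k=1}^n\frac{\sigma(k-1-s)\,z(k-1)}{u(s+k)\,v(k)} .
\end{equation}
This gives all overtone amplitudes for the dipole function $e^{sx}$. Differentiation in $s$ gives them for $x^ae^{sx}$.

The norm $\nu_n$ is the leading coefficient of (\ref{P}) times (\ref{gn}) at $s=n$, where $M(n)=\prod_{l=1}^nv(l)/u(l)$. This yields
\begin{equation}\label{norm}
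\nu_n=\frac{u(0)}{u(2n)}\prod_{k=1}^nr(k),\qquad r(k)=\frac{\sigma(k)\,z(k-1)}{u(k-1)\,v(k)} .
\end{equation}
At $s=-1$ we have $M(-1)=u(0)$, so
\begin{equation}\label{minus}
\ip{P_n}{\eta^{-1}}=u(2n)\,\nu_n .
\end{equation}

\subsection{The linear dipole function}

Differentiating (\ref{act}) in $s$ gives
\[
L(x\eta^s)=xL\eta^s+E'(s)\,\eta^s-c'(s)\,\eta^{s-1}.
\]
Since $c'(0)=1$ and $P_m$ has constant term $1$, it follows that
\[
L(xP_m)=E(m)\,xP_m+Q_m-\eta^{-1},
\]
where $Q_m$ is a polynomial in $\eta$ of degree at most $m$.

Let $m<n<j$. We take the scalar product with $P_n$ and move $L$ onto $P_n$. This is allowed by (\ref{green}), because $\gamma>0$ and $m+n<2j$. The polynomial $Q_m$ is orthogonal to $P_n$, so (\ref{minus}) gives
\[
\bigl(E(n)-E(m)\bigr)\ip{P_n}{xP_m}=-u(2n)\,\nu_n .
\]
Together with (\ref{norm}), this proves our main result.

\medskip\noindent
\emph{Under (\ref{cond}), for either sign of $y_e$ and all $0\le m<n<j$, the matrix element $x_{mn}$ of $x$ between $\psi_m$ and $\psi_n$ is negative, and}
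\begin{equation}\label{main}
\boxed{\ x_{mn}^2=\frac{u(2m)\,u(2n)}{\bigl(E(n)-E(m)\bigr)^2}\prod_{k=m+1}^n\frac{\sigma(k)\,z(k-1)}{u(k-1)\,v(k)}\ }
\end{equation}
\medskip

In the Morse limit, $\sigma(s)=s$, $u(s)=x_e(2j-s)$, $v=1$ and $z=x_e$. Then (\ref{main}) becomes the known formula \cite{HS,Gallas}
\[
x_{mn}^2=\frac{4(j-m)(j-n)}{(n-m)^2(2j-n-m)^2}\;\frac{n!\,\Gamma(2j-n+1)}{m!\,\Gamma(2j-m+1)} .
\]

The polynomial $\eta^{-1}(P_m-1)$ is also orthogonal to $P_n$. Hence, by (\ref{minus}), the dipole function $d=d_1x+d_2(1-e^{-x})$ has the elements
\[
d_{mn}=\bigl[d_1+d_2\bigl(E(n)-E(m)\bigr)\bigr]\,x_{mn},\qquad m<n .
\]
Formula (\ref{main}) also implies a relation in which $\kappa$ does not appear. For $l<m<n$,
\begin{equation}\label{chain}
|x_{ln}|=\frac{\bigl(E(m)-E(l)\bigr)\bigl(E(n)-E(m)\bigr)}{E'(m)\,\bigl(E(n)-E(l)\bigr)}\;|x_{lm}|\,|x_{mn}| .
\end{equation}
So the levels and the transitions between neighbouring levels determine all overtones.

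\subsection{The sum rule}

We have $\delta x=\eta^{-1}$. By (d) and by (\ref{M1}) at $s=-1$,
\[
\|H^{1/2}x\|^2=\ip1{\eta^{-2}}_1=z(0).
\]
By the spectral theorem, $z(0)$ is the total energy-weighted strength of all transitions from the ground state. We identify this with the Thomas--Reiche--Kuhn sum rule for reduced mass $\mu$. That fixes the length scale: $x$ is $\beta$ times the displacement, with $\beta^2=2\mu\omega z(0)/\hbar$. At $z(0)=x_e$ this is the usual Morse relation.

The oscillator strengths are then $f_n=E(n)x_{0n}^2/z(0)$. Put
\[
R_n=\prod_{k=1}^n\frac{\sigma(k)\,z(k)}{u(k)\,v(k)},\qquad R_0=1 .
\]
Formula (\ref{main}) gives $f_n=R_{n-1}\,u(2n)/\bigl(u(n)v(n)\bigr)$. Formula (\ref{I2}), with $s=0$ and $t=r=n$, gives $u(2n)=u(n)v(n)-\sigma(n)z(n)$. Therefore
\begin{equation}\label{tele}
f_n=R_{n-1}-R_n,\qquad f_1+\dots+f_n=1-R_n .
\end{equation}
\emph{For finite $j$, the total oscillator strength from the ground state into the spectrum at and above the dissociation threshold is exactly $R_N$.}

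\section{Inclusion of Rotation}

In the spirit of Pekeris \cite{Pek}, we expand the centrifugal term in $e^{-x}$. We keep two terms, and let $H^J$ be the Friedrichs extension of
\[
L+K\,(b_0+b_1e^{-x}),\qquad K=J(J+1).
\]
The function $c$ increases on $(-\gamma/2,j)$, since $c'(\rho)=v(2\rho)>0$. We consider those $J$ for which
\[
c(\rho)=b_1K
\]
has a solution $\rho=\rho_J$ in this interval. By (\ref{conj}) with $k=0$,
\[
\eta^{-\rho}\bigl(L+c(\rho)\eta^{-1}\bigr)\eta^\rho=L^{(\rho)}+E(\rho).
\]

The operator $L^{(\rho)}$ is built from $u(s+2\rho)$ and $v(s+2\rho)$, and its weight is $\eta^{2\rho}w$. So $j$ becomes $j-\rho>0$ and $\gamma$ becomes $\gamma+2\rho>0$, while $\theta$ and $z$ are unchanged. Section \ref{levels} and the derivations of (\ref{gn}) and (\ref{norm}) used only (\ref{pos}), (\ref{rec}), (\ref{W}), (\ref{theta}) and the analyticity of the weights. They therefore apply to $L^{(\rho)}$.

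\medskip\noindent
\emph{The levels of $H^J+G(\frac12)$ below $b_0K+G(j+\frac12)$ are exactly}
\begin{equation}\label{rotlev}
b_0K+G\bigl(n+\tfrac12+\rho_J\bigr),\qquad 0\le n<j-\rho_J ,
\end{equation}
\emph{with eigenfunctions $\eta^{\rho_J}P_n^{(\rho_J)}$.}
\medskip

Here $P_n^{(\rho)}$ is (\ref{P}) for the shifted functions. Since $\rho_J=b_1K-\kappa b_1^2K^2+\cdots$, comparison with (\ref{dun}) gives
\begin{equation}\label{rotc}
y_{01}=b_0+b_1,\qquad y_{11}=-2x_eb_1,\qquad y_{02}=-(\kappa+x_e)\,b_1^2 .
\end{equation}
If $x_ey_{11}\ne0$, these equations determine $b_0$, $b_1$ and $\kappa$. The first condition in (\ref{cond}) then says that $y_{02}<0$, which is the usual sign of centrifugal distortion. The second is automatic for $y_e\le2x_e^2/3$. In that range the model therefore matches all six constants $\omega,x_e,y_e,y_{01},y_{11},y_{02}$. Beyond that range it matches them provided that (\ref{rotc}) gives $\kappa\ge h/2$.

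Finally, let $\rho=\rho_J$, $\rho'=\rho_{J'}$ and $n<j-\rho'$. The amplitude of $e^{sx}$ from $(0,J)$ to $(n,J')$ is, up to normalisation, (\ref{gn}) for $L^{(\rho')}$ at the exponent $s+\rho-\rho'$. Put $S=s+\rho+\rho'$ and suppose that $-\gamma-1<S<2j-n$. With (\ref{norm}) we obtain the radial line strength
\begin{multline}\label{rotint}
\bigl|\langle n,J'|e^{sx}|0,J\rangle\bigr|^2=\frac{M(S)^2}{M(2\rho)M(2\rho')}\;\frac{u(2n+2\rho')}{u(2\rho')}\\
\times\prod_{k=1}^n\frac{\sigma(k-1-s-\rho+\rho')^2\,z(k-1)\,u(k-1+2\rho')}{\sigma(k)\,u(k+S)^2\,v(k+2\rho')} .
\end{multline}
The first factor does not depend on $n$. Within the model, (\ref{rotint}) contains the Herman--Wallis effect \cite{HW} to all orders.

\section{Application to the Tabulated States}

We check that all 161 states of \cite{ADF} satisfy our assumption $G'>0$ on $[0,\frac12]$. The states in the three tables of \cite{ADF} have $|x_e|<1/8$ and $|y_e|<0.018$, so $h<1/3$. For $0\le s\le1$ this gives $\chi(s)>0.98$ and $0\le\sigma(s)<1.01$. Hence $G'(s/2)=\chi(s)-x_e\sigma(s)>0$. The 30 excluded states have $|x_e|<h/2$, and then $G'>0$ everywhere. Table 1 shows how each group is described.

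\begin{table}[h]
\centering
\caption{The model for the four groups of states in \cite{ADF}}
\medskip
\begin{tabular}{|c|c|c|c|}\hline
constants & admissible $\kappa$ & coordinate & levels\\ \hline
$0<y_e<2x_e^2/3$, \ $x_e>0$ & $\kappa>-x_e$ & lattice & $n<j$\\ \hline
$y_e<0$, \ $x_e>0$ & $\kappa>-x_e$ & line & $n<j$\\ \hline
$y_e<0$, \ $x_e<0$ & $\kappa>|x_e|$ & line & $n<j$\\ \hline
$y_e>2x_e^2/3$ & $\kappa\ge h/2$ & half-lattice & all $n\ge0$\\ \hline
\end{tabular}
\end{table}

For the first two groups one may take $\kappa=0$. For the last group the simplest choice is $\kappa=h/2$, which gives $v(s)=e^{hs/2}$ and $z(s)=(x_e+h/2)\,e^{-h(s+1)/2}$. With these choices, (\ref{main}) depends on $x_e$ and $y_e$ alone.

Alternatively, $\kappa$ can be taken from (\ref{rotc}), or from the first overtone through
\[
\frac{x_{02}^2}{x_{01}^2}=\frac{\sigma(1)^2\,u(1)\,u(4)\,z(1)}{\sigma(2)\,u(2)^3\,v(2)} .
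\]
For the last group $G$ grows without bound, as the cubic Dunham polynomial does. The model then has no dissociation limit, and only its lower levels should be used.

\section{Conclusions and Outlook}

One lowering term turns the Hamiltonian of \cite{ADF} into a self-adjoint difference operator in the bond coordinate. It reproduces the cubic Dunham expansion with no bound on $y_e/x_e^2$, and so covers all 161 states without using rotation. It also keeps the closed formulae of the Morse oscillator: the wave functions, the transition elements and the bound--free oscillator strength are finite sums or products of $q$-numbers. Rotation shifts the vibrational quantum number and can be included exactly.

The model has limits. For $q\ne1$ it is an effective Hamiltonian, not a kinetic term plus a local potential, and for $y_e>0$ its coordinate is discrete. As in \cite{ADF}, the quartic coefficient is fixed at $-x_ey_e/2$. We have not compared the formulae with measured intensities; relation (\ref{chain}) is the natural first test for bands with a nearly linear dipole function. For polyatomic molecules, (\ref{main}) supplies the off-diagonal elements of $x$ needed to couple such bonds, and that extension remains to be carried out.

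\begin{thebibliography}{99}
\bibitem{Morse} P.M. Morse, Phys. Rev. {\bf 34} (1929) 57.
\bibitem{HS} R.C. Herman and K.E. Shuler, J. Chem. Phys. {\bf 21} (1953) 373.
\bibitem{Gallas} J.A.C. Gallas, Phys. Rev. A {\bf 21} (1980) 1829.
\bibitem{Dunham} J.L. Dunham, Phys. Rev. {\bf 41} (1932) 721.
\bibitem{BRF} D. Bonatsos, P.P. Raychev and A. Faessler, Chem. Phys. Lett. {\bf 178} (1991) 221.
\bibitem{BD} D. Bonatsos and C. Daskaloyannis, Phys. Rev. A {\bf 46} (1992) 75.
\bibitem{ADF} M. Angelova, V.K. Dobrev and A. Frank, Eur. Phys. J. D {\bf 31} (2004) 27; cond-mat/0312326.
\bibitem{Herz} G. Herzberg, {\it Molecular Spectra and Molecular Structure I}, 2nd ed. (Van Nostrand, 1950).
\bibitem{BDK} D. Bonatsos, C. Daskaloyannis and K. Kokkotas, HNPS Adv. Nucl. Phys. {\bf 2} (1991) 195.
\bibitem{KLS} R. Koekoek, P.A. Lesky and R.F. Swarttouw, {\it Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer, 2010).
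\bibitem{KS} E. Koelink and J.V. Stokman, {\it The Askey--Wilson function transform scheme}, math/9912140.
\bibitem{OSreal} S. Odake and R. Sasaki, {\it Orthogonal polynomials from Hermitian matrices}, J. Math. Phys. {\bf 49} (2008) 053503; part II, arXiv:1604.00714.
\bibitem{DE} J.F. van Diejen and E. Emsiz, {\it Spectrum and eigenfunctions of the lattice hyperbolic Ruijsenaars--Schneider system with exponential Morse term}, arXiv:1508.03829.
\bibitem{OS} S. Odake and R. Sasaki, {\it Solvable discrete quantum mechanics: $q$-orthogonal polynomials with $|q|=1$ and quantum dilogarithm}, arXiv:1406.2768.
\bibitem{IH} L. Infeld and T.E. Hull, Rev. Mod. Phys. {\bf 23} (1951) 21.
\bibitem{Gen} L.E. Gendenshtein, JETP Lett. {\bf 38} (1983) 356.
\bibitem{Deift} P.A. Deift, Duke Math. J. {\bf 45} (1978) 267.
\bibitem{Pek} C.L. Pekeris, Phys. Rev. {\bf 45} (1934) 98.
\bibitem{HW} R. Herman and R.F. Wallis, J. Chem. Phys. {\bf 23} (1955) 637.
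\end{thebibliography}

\end{document}
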